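# Approximate enumeration of minimal sets in one sweep over the seed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobayashi, Kurita and Wasa reduced approximate enumeration of the light minimal sets of a monotone property to an "input-restricted" problem. A seed of weight at most $ck$ and a $d$-approximate solver for that problem give approximation factor $c+d+1$. We prove their theorem, together with its polynomial-delay companion, using one five-line algorithm and one loop invariant. The proof uses no outside results and gives the better factor $c+d$. We show separately that $c+d$ is optimal when the solver is a black box.

## 1. Setting and previous results

Let $U$ be a finite set with weights $w:U\to\mathbb Q_{>0}$, extended additively to subsets, and let $k\in\mathbb Q_{>0}$. Let $\Pi$ be a family of subsets of $U$ that is closed under taking supersets. Its members are called *feasible*. We write $n\ge |U|$ for the input length and assume that feasibility can be tested in time $\mathrm{poly}(n)$.

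A *solution* is an inclusion-minimal feasible set, and a *target* is a solution of weight at most $k$. For feasible $F$, greedy deletion finds a solution $\mu(F)\subseteq F$ in polynomial time. An enumeration algorithm has *factor* $\alpha$ if it lists distinct solutions, including every target and none of weight above $\alpha k$.

Let $X$ be a solution and $x\in X$, and write $X-x$ for $X\setminus\{x\}$. A *repair* of $(X,x)$ is an inclusion-minimal set $R\subseteq U-x$ such that $(X-x)\cup R$ is feasible. A repair is nonempty because $X$ is minimal, and disjoint from $X$ because $R$ is minimal.

For $d\ge1$, a *$d$-solver* $\mathcal A(X,x,b)$ lists distinct repairs of $(X,x)$, including all those of weight at most the budget $b$ and none of weight above $db$. This is a $d$-approximate algorithm for the input-restricted problem of [1].

We use the standard time bounds for enumeration:

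- *Output-polynomial time:* the total time is polynomial in $n$ and the number of outputs.
- *Incremental polynomial time:* for every $j$, within $\mathrm{poly}(n+j)$ steps the algorithm has made $j$ outputs or halted.
- *Polynomial delay:* the algorithm never runs for more than $\mathrm{poly}(n)$ steps without making an output or halting.

The main result of [1] is the following general reduction.

> **Theorem (Kobayashi, Kurita and Wasa [1, Theorems 4 and 5]).** Suppose we are given a solution $S$, the *seed*, with $w(S)\le ck$.
>
> 1. An output-polynomial $d$-solver yields output-polynomial enumeration with factor $c+d+1$. The same holds for incremental polynomial time.
> 2. A $1$-solver with total time $\mathrm{poly}(n)$ yields polynomial-delay enumeration with factor $c+1$.

We know of no other proof of this theorem and no better general factor. The proof in [1] traverses a directed graph whose vertices are solutions. Later papers [4, 5] use the same method. The concise account in [5, Section 3] treats the case without weight constraints.

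Reductions to a restricted problem, without weights, are due to Lawler, Lenstra and Rinnooy Kan [2] and to Cohen, Kimelfeld and Sagiv [3].

## 2. What is new

**Theorem 1.** Given a solution $S$ and a $d$-solver, one can list distinct solutions, including every target and none of weight above $w(S)+dk$. In particular, the factor is $c+d$ when $w(S)\le ck$. The enumeration runs

- **(a)** in output-polynomial time if the solver does;
- **(b)** in incremental polynomial time if the solver does;
- **(c)** with polynomial delay if the solver has total time $\mathrm{poly}(n)$.

Parts (a) and (b) strengthen statement 1 above. Part (c) with $d=1$ is statement 2.

The argument of [1] must show that every target stays reachable when heavy vertices of the solution graph are not expanded. It does so by contradiction, minimizing the potential $|X\cup Y|$ subject to a condition involving a third solution. It uses different weight thresholds for expanded and output solutions, two algorithms, and three running-time analyses.

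Our observation is that **only seed elements need to be exchanged, once each, in any fixed order**. The graph, its traversal, the potential and the extremal choice are then replaced by a loop invariant. A single time estimate covers all three cases. The invariant also shows how much of the budget has already been spent, which removes the "$+1$".

Two elementary facts are shared with [1], and both are proved below where they are used: a target avoiding $x$ contains a repair, and distinct repairs give distinct solutions. Updating a list one element at a time is the classical scheme of [2], which builds on work of Paull and Unger. Here we run such a scheme over the seed alone, with a residual budget.

Section 3 is the entire proof. Sections 4–6 give variants, applications and a matching lower bound.

## 3. Proof of Theorem 1

```
SWEEP
  L := {S}
  for each s in S:
      for each X in L with s ∈ X and b := k − w(X \ S) > 0:
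          for each R listed by A(X, s, b):
              add Z := μ((X − s) ∪ R) to L
```

A set is output when it first enters $L$. We store $L$ in a trie, so detecting a duplicate takes polynomial time. The solver is paused while each of its repairs is processed. Sets added in round $s$ do not contain $s$, so they cause no calls in that round. Every member of $L$ is a solution.

**Weight.** We have $Z\setminus S\subseteq (X\setminus S)\cup R$. Since $b\le k$ and $d\ge1$,
$$w(Z\setminus S)\le (k-b)+db\le dk .$$
Hence $w(Z)\le w(S)+dk$.

**Every target is listed.** Fix a target $Y$, and let $B\subseteq S$ be the set of seed elements not yet processed. Between rounds the following invariant holds:
$$\text{some } X\in L \text{ satisfies } X\subseteq Y\cup B .$$
Initially we take $X=S$. At the end the invariant gives $X\subseteq Y$, so $X=Y$ by the minimality of $Y$.

Consider round $s$. If $s\notin X\setminus Y$, the same $X$ still works. Otherwise $Y\subseteq U-s$ and $(X-s)\cup Y$ is feasible, so $Y$ contains a repair $R$ of $(X,s)$. The sets $R$ and $X\setminus S$ are disjoint subsets of $Y$, so
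$$0<w(R)\le k-w(X\setminus S)=b .$$
Thus the solver is called and lists $R$. The resulting set $Z$ lies in $Y\cup(B-s)$, which preserves the invariant.

**Time.** The set $Z\setminus X$ is contained in $R$, and $(X-s)\cup(Z\setminus X)\supseteq Z$ is feasible. By the minimality of $R$, we get $R=Z\setminus X$. So the repairs in one call give distinct members of $L$.

Consider any moment of the run, and let $N=|L|$. At most $nN$ pairs $(s,X)$ have been examined, each causing at most one call. From each call, at most $N$ repairs have been processed. Each pair and each repair costs $\mathrm{poly}(n)$ time outside the solver. Therefore, if no call has so far used more than $p\ge1$ solver steps, the elapsed time is at most
$$N\cdot p\cdot\mathrm{poly}(n).$$

In case (a), we can take $p=\mathrm{poly}(n+N)$ at the end of the run. In case (b), we can do so at every moment.

In case (c), we can take $p=\mathrm{poly}(n)$, so the elapsed time is always at most $N\tau$ for a fixed $\tau=\mathrm{poly}(n)$. By step $j\tau$, the algorithm has therefore found $j$ sets or halted. Buffer the output in the usual way (see, e.g., [6]): print the $j$th set at step $j\tau$, and print the remaining sets on halting. The delay is polynomial. ∎

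## 4. The other forms of the theorem in [1]

**A solver for one budget only.** In [1] the budget is part of the solver's input, as it is here. The theorem of [1] also follows if the solver accepts only the budget $k$.

For statement 1, call $\mathcal A(X,s,k)$ in SWEEP. The weight estimate becomes $w(Z\setminus S)\le k+dk$, giving factor $c+d+1$, and the rest of the proof is unchanged. For statement 2, discarding repairs heavier than $b$ gives a polynomial-time $1$-solver for every $b\le k$, so Theorem 1(c) applies.

This also verifies Algorithm 1 of [1] itself. That algorithm calls $\mathcal A(X,x,k)$ once for each listed $X$ with $w(X)\le w(S)+k$ and each $x\in X$, and lists all resulting solutions. With the same $\mathcal A$ and $\mu$, it makes every call that the fixed-budget sweep makes, so it lists every target. Its outputs weigh at most $w(S)+k+dk$, and our time estimate applies to it unchanged.

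**Subadditive costs.** The results of [1] extend to a nonnegative, monotone, subadditive cost $f$ that is computable in polynomial time. To obtain this extension, replace the test $b>0$ by $f(X\setminus S)\le k$, and call the solver with budget $k$. The invariant is preserved because $X\setminus S$ and $R$ are subsets of $Y$. Moreover,
$$f(Z)\le f(S)+f(X\setminus S)+f(R)\le(c+1+d)k .$$

In case (c), add $Z$ only if $f(Z\setminus S)\le k$, which gives factor $c+1$. The set needed for the invariant passes this test because $Z\setminus S\subseteq Y$. The bound $p=\mathrm{poly}(n)$ is unaffected.

## 5. Better factors in applications

A polynomial-time $c$-approximation algorithm for the lightest feasible set supplies the seed. If its answer weighs more than $ck$, there is no target. Otherwise we apply $\mu$ to its answer.

Every incremental bound $c+2$ that [1] derives from an exact solver now becomes $c+1$. For example, feedback vertex set has a polynomial-delay $1$-solver [1, proof of Theorem 9] and a polynomial-time $2$-approximation [8]. Its factor drops from $4$ to $3$.

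The saving accumulates when the reduction is iterated. For hypergraphs whose edges have size at most $r$, where $r\ge 2$, the factor in [1] is $(r+4)(r-1)/2$. The following factor is smaller by $r-2$.

**Corollary 2.** For fixed $r$, minimal hitting sets of hypergraphs with edges of size at most $r$ can be enumerated in incremental polynomial time with factor $r(r+1)/2$.

*Proof.* If some edge is empty, there is nothing to list. For $r=1$ there is at most one minimal hitting set, which we output if it is a target.

For $r>1$, the polynomial-time $r$-approximation for weighted hitting set [7] supplies the seed. The repairs of $(X,x)$ are exactly the minimal hitting sets of
$$\{e-x:\ e\text{ is an edge with } e\cap X=\{x\}\}.$$
These edges have size at most $r-1$, so induction gives an incremental polynomial solver with $d=r(r-1)/2$. Apply Theorem 1(b) with $c=r$. ∎

## 6. The factor $c+d$ is optimal for black-box reductions

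A *black-box algorithm* is a deterministic algorithm that receives $U,w,k$ and a seed of weight at most $ck$, and accesses $\Pi$ only through feasibility tests and a $d$-solver. For each call it may choose any solution $X$, element $x\in X$, budget $b$ and positive weight function $w'$. It may pause or abandon calls.

A *query* is a feasibility test or a request for the next item of a call. SWEEP is a black-box algorithm that makes $O(n^2N^2)$ queries when it has $N$ outputs.

**Theorem 3.** Fix $c,d\ge1$ and $\alpha<c+d$. No black-box algorithm achieves factor $\alpha$, for all $\Pi$ and all $d$-solvers, with a number of queries polynomial in $n$ and the number of its outputs.

*Proof.* Suppose there is such an algorithm. Fix $0<\delta<1$ with $c+(1-\delta)d>\alpha$, and let $k$ be a large integer. Let $U$ be the disjoint union of $S$ and $V$, with unit weights, and set
$$|S|=\lfloor ck\rfloor,\qquad |V|=k^2,\qquad t=\lfloor(1-\delta)dk\rfloor,\qquad M=|S|+t-1 .$$
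For large $k$ we have $M>\max(\alpha k,|S|)$ and $M=O(k)$.

*First run.* Let $\Pi_0$ consist of the sets that contain $S$ or have at least $M$ elements. Its solutions are $S$ and the $M$-element sets not containing $S$. The repairs of $(S,s)$ are the $t$-subsets of $V$. For any other solution $X$, the repairs of $(X,x)$ are the singletons outside $X$.

Let the solver $\mathcal A_0$ list, in lexicographic order, all repairs of $w'$-weight at most $db$. Run the algorithm with seed $S$. It can output no set other than $S$, so it makes $q\le k^{O(1)}$ queries.

*Choosing a hidden target.* Mark every set of size at most $M$ that is tested, passed to the solver or returned by it in this run. For each weight function $w'$ used in a query, also mark a set $P(w')$ consisting of $2t$ elements of $V$ of smallest $w'$-weight. There are at most $3q$ marked sets, each of size at most $2M$.

A uniformly random $k$-subset of $V$ meets a given marked set in at least $\delta k$ elements with probability at most
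$$2^k(2M/k^2)^{\delta k}=k^{-\Omega(k)} .$$
So we can fix a $k$-subset $Y$ of $V$ that meets every marked set in fewer than $\delta k$ elements.

*Second run.* Form $\Pi_1$ by adding all supersets of $Y$ to $\Pi_0$. Its solutions are the target $Y$ and the solutions of $\Pi_0$ that do not contain $Y$. The repairs for the remaining $M$-element solutions are unchanged. The repairs of $(S,s)$ are now the $t$-subsets of $V$ not containing $Y$, together with $Y$ itself if $k\le t$.

We obtain a $d$-solver $\mathcal A_1$ for $\Pi_1$ as follows. For $X\neq Y$, take the list of $\mathcal A_0$, delete the supersets of $Y$, and append $Y$ if it is a repair with $w'(Y)\le b$. For $X=Y$, use any valid list.

No marked set contains $Y$, and sets of size at least $M$ are feasible in both families. Hence the two runs can first differ only where a call on $(S,s)$ reached the end of its list in the first run and $\mathcal A_1$ appends $Y$.

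Consider a call on $(S,s)$ that reached its end, and let $\theta$ be the largest $w'$-weight of an element of $P(w')$. The list had at most $q<\binom{2t}{t}$ entries, so it omitted some $t$-subset of $P(w')$. Therefore $t\theta>db$. More than $(1-\delta)k\ge t/d$ elements of $Y$ lie outside $P(w')$, and each weighs at least $\theta$. Thus
$$w'(Y)>t\theta/d>b,$$
and $\mathcal A_1$ does not append $Y$.

The two runs are therefore identical, and the algorithm misses the target $Y$ of $\Pi_1$. This is a contradiction. ∎

The solvers in this proof may list exponentially many repairs. So Theorem 3 concerns the general reduction in parts (a) and (b). It gives no lower bound under the stronger hypothesis of part (c), or for any particular graph problem.
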